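\documentclass[a4paper,10pt]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\begin{document}

\title{Big Rip and Big Brake created by spatial curvature in the holographic dissipative universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Friedmann-Robertson-Walker universe containing a bulk viscous fluid and holographic dark energy cut off at the particle horizon. We determine when spatial curvature produces a Big Rip that the flat universe does not have. For a viscosity $\zeta\propto H^n$ this never happens in the one-fluid model, nor when the cut-off is the proper distance to the horizon. It does happen when the cut-off is the area radius of the horizon, space is closed, and the holographic parameter satisfies $c<1$. For $0\le n<1$, which includes constant viscosity, we classify all futures and give a necessary and sufficient condition for the Big Rip. For $n=1$ the Big Bang solution is unique up to scale. It ends in a Big Rip exactly when the viscosity lies in a window whose ends we obtain in closed form. Below the window the expansion ends in a Big Brake, which cannot be continued to a recollapse.
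\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the universe \cite{sn} has drawn attention to models whose evolution ends after a finite time. In a Big Rip \cite{ckw}, type I in the classification of Ref.~\cite{not}, the scale factor and the Hubble function both diverge. In a Big Brake \cite{brake}, a singularity of type II, the expansion stops with infinite deceleration. Bulk viscosity matters in this context, since it can drive an ordinary fluid into a Big Rip \cite{bg}. A review is given in Ref.~\cite{review}.

In holographic dark energy (HDE) the energy density is fixed by an infrared cut-off \cite{ckn,li,no}. In flat space the particle horizon, used as the cut-off, gives no acceleration \cite{li}. In curved space the size of a horizon can be measured either by its proper distance or by its area radius. Huang and Li adopted the area radius for the event horizon \cite{hl}.

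Since a small curvature remains possible observationally \cite{dms}, one may ask whether it can change the fate of the universe. Brevik and Timoshkin \cite{bt} considered a curved viscous universe, with constant viscosity or viscosity proportional to $H$, and described it in terms of the particle horizon. They concluded that curvature gives additional Big Rip singularities. However, $H$ diverges in their solutions, Eqs.~(12) and (21) of \cite{bt}, only where the scale factor vanishes, so these points are Big Bangs or Big Crunches. Other studies have found that curvature brings no new type of future singularity, both for a perfect fluid \cite{parn} and for HDE with the Granda-Oliveros cut-off \cite{cls}.

The work closest to ours is that of Simpson \cite{simpson}. He took the area radius of the particle horizon as the cut-off in a closed universe and derived the resulting equation of state. He observed that for $c<1$ a Big Rip may follow as the horizon shrinks towards the antipode. This mechanism is due to him; related discussions are found in Refs.~\cite{dps,sadjadi}. His paper contains no viscosity, and does not determine from the field equations which universes reach the antipode.

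In this paper we solve that problem for viscous fluids, and so find when the effect proposed in \cite{bt} really occurs. There are two obstacles to the Big Rip. A Big Brake may intervene before the horizon reaches the equator of the three-sphere, and strong viscosity may keep the horizon from shrinking afterwards. We obtain sharp conditions for both. Section II gives the equations and rules out additional Big Rips outside the closed model with $c<1$ (Theorem 1). Section III treats that model for a variable thermodynamic parameter (Theorem 2), for constant and sublinear viscosity (Theorem 3), and for linear viscosity (Theorem 4).

\section{Holographic formulation with the particle horizon}

We use the metric
\begin{equation}
ds^2=-dt^2+a^2(t)\left(\frac{dr^2}{1-\lambda r^2}+r^2d\Omega^2\right),\qquad \lambda=1,0,-1 .
\end{equation}
The comoving particle horizon $\chi$, its proper distance $L_p$ and its area radius $L$ are
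\begin{equation}
\chi=\int_0^t\frac{dt'}{a(t')},\qquad L_p=a\chi,\qquad L=aS(\chi),
\end{equation}
where $S=\sin\chi,\ \chi,\ \sinh\chi$ for $\lambda=1,0,-1$. We put $C=dS/d\chi$, so that $C^2+\lambda S^2=1$. Unless stated otherwise the cut-off is $L$, and $\rho_{\rm hol}=3c^2/(k^2L^2)$ with $k^2=8\pi G$.

The universe contains HDE and a separately conserved viscous fluid:
\begin{gather}
H^2+\frac{\lambda}{a^2}=\frac{k^2}{3}\rho+\frac{c^2}{L^2},\label{F}\\
\dot\rho+3H(\rho+p)=0,\qquad p=\omega_0\rho-3H\zeta,\qquad \zeta=\xi(3H)^n .\label{cons}
\end{gather}
Here $\omega_0$, $\xi\ge0$ and $n\ge0$ are constants, and we take $n=0$ if $\xi=0$. For $c=0$ these are the one-fluid equations considered in \cite{bt}. We abbreviate
\begin{equation}
\nu=1+3\omega_0,\qquad \delta=1-c^2,\qquad b=3^{n+1}k^2\xi .
\end{equation}
With $h=k^2\rho/3$ and $N=\ln a$, the conservation law reads
\begin{equation}
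\frac{dh}{dN}=-(\nu+2)h+bH^{1+n}.\label{h}
\end{equation}

We consider solutions with $\rho>0$ and $H>0$, continued to the future as far as possible. The data $(a,\rho,\chi)$ may be given at any instant, since part of $\chi$ may come from an earlier epoch with other matter. A solution that extends back to $\chi=0$ is called a Big Bang solution. The letters $K$ and $\kappa$ denote positive constants, which may depend on the solution and change from line to line.

Introduce the dimensionless variables
\begin{equation}
x=HL,\qquad U=hL^2=c^2\frac{\rho}{\rho_{\rm hol}},\qquad V=bL^{1-n},\qquad d\sigma=\frac{dt}{L},
\end{equation}
and let a prime denote $d/d\sigma$. Then $N'=x$ and $\dot L=(\ln L)'=x+C$, and Eqs.~(\ref{F}), (\ref{h}) become
\begin{gather}
x^2=U-\delta+C^2,\label{con}\\
U'=(2C-\nu x)U+Vx^{2+n},\qquad V'=(1-n)(x+C)V,\qquad C'=C^2-1.\label{sys}
\end{gather}
Differentiation of (\ref{con}) gives the conservation law in holographic form, valid for every $n$ and $\lambda$:
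\begin{equation}
x'=-\frac{c^2C}{x}+Cx-\frac{\nu}{2}\left(x^2+\delta-C^2\right)+\frac12Vx^{1+n}.\label{x}
\end{equation}

Let us first see where a Big Rip, meaning $a\to\infty$ and $H\to\infty$ at a finite time, is excluded. Assume $\omega_0>-1$.

If $n>1$, then near a Big Rip $h\le2H^2$, and (\ref{h}) gives $dh/dN\ge\frac12bH^{1+n}\ge\kappa h^{(1+n)/2}$. Thus $h$ diverges at a finite value of $a$, a contradiction. This holds for any cut-off.

Now let $n\le1$, and suppose that $\rho_{\rm hol}$ is bounded to the future, so that $H^2=h+O(1)$. If $n<1$, or if $n=1$ and $b<\nu+2$, the right side of (\ref{h}) is negative for large $h$, and $H$ is bounded. If $n=1$ and $b=\nu+2$, then $dh/dN=O(1)$. Hence $\dot N=O(\sqrt N)$ for large $N$, and $a$ cannot diverge in a finite time.

The density $\rho_{\rm hol}$ is bounded whenever $c=0$ or the cut-off increases. The cut-off increases if it is $L_p$, and if $\lambda\le0$. It also increases if $\lambda=1$ and $c\ge1$, since (\ref{con}) then gives $x>|C|$. Finally, for $\lambda\le0$ we have $H^2\ge h>0$, so a solution with bounded $H$ expands forever. This proves the following.

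\medskip
\noindent{\bf Theorem 1.} {\it Let $\omega_0>-1$. Suppose that $c=0$, or $c\ge1$, or $\lambda\le0$, or $n>1$, or that the cut-off is $L_p$. Then a Big Rip requires $n=1$ and $b>\nu+2$. If $\lambda\le0$ and either $n<1$, or $n=1$ and $b<\nu+2$, the universe expands forever with bounded $H$.}
\medskip

For $n=1$ the flat one-fluid universe obeys $\dot H=\frac12(b-\nu-2)H^2$, so it already has a Big Rip when $b>\nu+2$. Curvature therefore adds no Big Rip in any of these models. Nor does it if one sets $\rho=\rho_{\rm hol}$ with the cut-off $L_p$, as in \cite{bt}, since $\rho$ then decreases during the expansion.

\section{Singularities of viscous fluid models in space with positive curvature}

From now on $\lambda=1$ and $0<c<1$. We may take $\sigma=\ln\tan(\chi/2)$, so that $C=\cos\chi=-\tanh\sigma$. The Big Bang is at $\sigma=-\infty$. The horizon is at the equator for $\sigma=0$, and at the antipode for $\sigma=+\infty$. From (\ref{con}) we note that
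\begin{equation}
C^2\le\frac{x^2}{U}\le\frac1\delta\qquad\text{whenever }U\ge\delta .\label{ineq}
\end{equation}

Let $\sigma_+$ be the future end of a solution, and suppose it is finite. By (\ref{sys}), $U'\ge-K(1+U)^{3/2}$, so the derivative of $(1+U)^{-1/2}$ is bounded above. Therefore $U$ and $x$ have limits, possibly infinite. If the limit of $x$ is finite, then $a$, $L$ and $U$ have finite positive limits. The limit of $x$ must then be zero, since otherwise the solution would continue. In that case (\ref{x}) gives
\begin{equation}
(x^2)'\to-2c^2C(\sigma_+).\label{zero}
\end{equation}
As $x^2$ is positive before $\sigma_+$, this requires $C(\sigma_+)\ge0$. Thus \emph{the expansion cannot stop once the horizon has crossed the equator}. It can stop in two ways.

\smallskip
(B) {\it Big Brake:} $x\to0$ at $\sigma_+<0$. By (\ref{zero}), $x'\to-\infty$. Hence $H\to0$ and $\dot H=[x'-x(x+C)]/L^2\to-\infty$ at finite $t$, $a$ and $\rho$. There is no continuation with continuous $\dot a$ and bounded $p$. Indeed, in
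\[
\dot a^2=\frac{k^2}{3}\rho a^2+\frac{c^2}{\sin^2\chi}-1
\]
the first term has zero time derivative when $H=0$, while the second is strictly decreasing at a nonzero rate. So $\dot a^2$ would become negative.

\smallskip
(T) {\it Turning point on the equator:} $x\to0$ at $\sigma_+=0$.

\smallskip
The Big Rip will arise as follows.

\smallskip
(R) {\it Big Rip:} $\sigma_+=\infty$ and $x\to x_\infty\in(0,1)$. Then $L$ decays exponentially in $\sigma$, so $t=\int L\,d\sigma$ has a finite limit $t_s$, while $N=\int x\,d\sigma$ diverges. Since $\dot L\to x_\infty-1$,
\begin{equation}
H\simeq\frac{x_\infty}{(1-x_\infty)(t_s-t)} .\label{rip}
\end{equation}

HDE alone never reaches this stage from a Big Bang. For $\rho=0$, Eq.~(\ref{con}) gives $x^2=c^2-\sin^2\chi$, and the universe brakes at $\sin\chi=c$. The outcome is therefore decided by the fluid, and we consider three cases.

\bigskip
\noindent{\it Case 1. Fluid model with an arbitrary bounded thermodynamic parameter.}
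\bigskip

Let $p=\omega\rho$, where $\omega$ is any bounded continuous function of $a$, $\rho$ and $H$. This includes every mixture of dust and radiation. Equations (\ref{con})--(\ref{x}) and the discussion above hold with $V=0$ and variable $\nu=1+3\omega$. The difference $g=x-C$ satisfies
\begin{equation}
g'=\left(\frac{c^2}{x}-x\right)g+\frac12(2-\nu)U .\label{g1}
\end{equation}
Before the equator $g$ has the sign of $U-\delta$. We consider Big Bang solutions.

Suppose first that $|\omega|\le1/3$, that is, $0\le\nu\le2$. Then $U'\le2CU$, so $x$ cannot diverge at finite $\sigma$. Wherever $\sigma<0$ and $U<\delta$, we have
\[
U'\ge2(C-x)U=\frac{2U(\delta-U)}{C+x}\ge U(\delta-U).
\]
If this situation occurs once, it follows that $U\to0$ as $\sigma\to-\infty$. So if $U$ does not tend to zero at the Big Bang, then $g\ge0$ for $\sigma<0$.

If $g$ vanishes identically there, (\ref{g1}) gives $\nu=2$, and $x=C$ gives $a=a_0\sin\chi$. Otherwise $g'\ge-xg$ keeps $g\ge\kappa$ as $\sigma\to0$, and the horizon crosses the equator. Then $\sigma_+=\infty$ and $U\le U(0)/\cosh^2\sigma\to0$. Hence $x\to c$, which is the ending (R).

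Suppose next that $\nu\ge\nu_1>2$. Wherever $\sigma<0$ and $U\ge\delta$, we have $x\ge C$, and (\ref{ineq}) gives $U'\le-(\nu_1-2)CU^{3/2}$. Followed to the past, $U$ would then diverge at finite $\sigma$, which is impossible for a Big Bang solution. So $g<0$ and $x<1$ for $\sigma<0$. Now (\ref{g1}) gives $|g|'\ge-|g|$. Thus $x\le C-\kappa$ from any given instant on, and $x$ vanishes before the equator. We have proved:

\medskip
\noindent{\bf Theorem 2.} {\it Consider a Big Bang solution with $\lambda=1$, $0<c<1$ and $p=\omega\rho$ as above.}

{\it (a) Let $|\omega|\le1/3$, and suppose that $\rho/\rho_{\rm hol}$ does not tend to zero at the Big Bang. Then the universe ends in a Big Rip (\ref{rip}) with $x_\infty=c$. The only exception is the radiation solution $p=\rho/3$, $a=a_0\sin\chi$, which has the ending (T).}

{\it (b) If $\inf\omega>1/3$, the universe ends in a Big Brake.}
\medskip

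Under the hypothesis of (a), any admixture of dust to radiation thus replaces the usual recollapse by a Big Rip, however small $c$ is.

\bigskip
\noindent{\it Case 2. Fluid model with constant $\omega_0>-1/3$ and viscosity $\zeta=\xi(3H)^n$, $0\le n<1$.}
\bigskip

Here $\nu>0$ and $\xi>0$, and $n=0$ corresponds to constant viscosity. Define
\begin{equation}
V_*=\delta(\nu+2),\qquad L_*=\left(\frac{V_*}{b}\right)^{1/(1-n)},\qquad H_1=\left(\frac{b}{\nu+2}\right)^{1/(1-n)} .
\end{equation}
We will find two nonsingular endings, both with $t\to\infty$ and de Sitter asymptotics:
\[
({\rm D}_1)\quad \sigma_+<\infty,\ \ H\to H_1;\qquad\qquad({\rm D}_2)\quad\sigma_+=\infty,\ \ L\to L_*,\ \ H\to1/L_* .
\]

\emph{Finite $\sigma_+$.} Apart from (B) and (T), the only possibility is $x\to\infty$. Then $\sin\chi$ stays away from zero, and $H^2=h+O(a^{-2})$. If $a$ were bounded, (\ref{h}) would give $dh/dN\le K(1+h)$, and $x$ would be bounded too. So $N\to\infty$. Since $h/H^2=U/x^2\to1$,
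\[
\frac{d\ln h}{dN}=-(\nu+2)+b\,h^{(n-1)/2}\,[1+o(1)] .
\]
For each $\epsilon>0$, the right side is eventually at least $\kappa$ for $h\le H_1^2-\epsilon$ and at most $-\kappa$ for $h\ge H_1^2+\epsilon$. Hence $H\to H_1$ and $t\to\infty$, which is $({\rm D}_1)$.

\emph{Two invariant regions.} For $\sigma>0$ we have $C<0$, and $\dot L=x+C$ has the sign of $U-\delta$. Where $U=\delta$ we have $x=|C|$, so that
\begin{equation}
U'=|C|\left(V|C|^{1+n}-V_*\right).\label{cross}
\end{equation}
Consider the regions
\[
{\cal R}=\{\sigma>0,\ U<\delta,\ V<V_*\},\qquad {\cal D}=\{\sigma>0,\ U>\delta,\ V|C|^{1+n}>V_*\}.
\]
In ${\cal R}$ the function $V$ decreases, and (\ref{cross}) prevents $U$ from reaching $\delta$. In ${\cal D}$ the function $V|C|^{1+n}$ increases, and (\ref{cross}) again prevents this. So neither region can be left.

Moreover, suppose that $U-\delta$ becomes positive after a zero with $\sigma>0$. Then $U'\ge0$ at the last such zero, and by (\ref{cross}) the solution enters ${\cal D}$. Consequently either $U>\delta$ eventually or $U\le\delta$ eventually. In both cases $L$ and $V$ are eventually monotonic.

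\emph{Infinite $\sigma_+$.} Let $V_\infty\in[0,\infty]$ be the limit of $V$. If $V_\infty=\infty$, then eventually $U>\delta$, and by (\ref{ineq}) the ratio $H^2/h$ lies between two positive constants. Equation (\ref{h}) shows that $h$ increases whenever it is small, so $H\ge\kappa$. Then $(\ln L)'\ge\kappa L-1$, and $L$ diverges at finite $\sigma$, a contradiction.

So $V$ is bounded. Because $\nu>0$ and $n<1$, Eq.~(\ref{x}) gives $x'<0$ for large $x$. Hence $x$, $U$ and $U'$ are bounded.

If $V_\infty=0$, then $U'\le2CU+o(1)$. Hence $U\to0$ and $x\to c$, which is (R).

If $V_\infty>0$, the integral of $x+C$ converges. The integrand is uniformly continuous, since $x^2$ has a bounded derivative, and so it tends to zero (Barbalat's lemma). Thus $x\to1$, $U\to\delta$ and $U'\to V_\infty-V_*$. The last limit must vanish, which gives $({\rm D}_2)$.

This exhausts the endings. In ${\cal R}$ we have $x<1$ and $V$ decreasing below $V_*$, so the ending is (R). Conversely, a solution of type (R) has $U\to0$ and $V\to0$, so it enters ${\cal R}$. In ${\cal D}$ the function $V$ increases above $V_*$, so the ending is $({\rm D}_1)$.

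\emph{Dependence on the viscosity.} Fix the data $(a,\rho,\chi)$ at $\sigma_0$. Let a tilde mark the solution with a larger value of $\xi$, so that initially $\tilde x=x$ and $\tilde V>V$. From (\ref{sys}) and (\ref{x}),
\begin{gather*}
(\tilde x-x)'=A\,(\tilde x-x)+\tfrac12(\tilde V-V)x^{1+n},\qquad \left[\ln(\tilde V/V)\right]'=(1-n)(\tilde x-x),\\
A=\frac{c^2C}{x\tilde x}+C-\frac\nu2(x+\tilde x)+\frac{\tilde V}{2}\,\frac{\tilde x^{1+n}-x^{1+n}}{\tilde x-x}.
\end{gather*}
Therefore $\tilde x>x$, and $\tilde V/V$ increases, as long as both solutions exist. It follows that the ending can only advance with $\xi$ along the sequence B, T, R, ${\rm D}_2$, ${\rm D}_1$.

The ending (T) occurs for at most one $\xi$. Indeed, for $\sigma<0$ we have $A\ge-\nu\tilde x$, so the gap $\tilde x-x$ cannot close at the equator. The same is true of $({\rm D}_2)$, since $V$ and $\tilde V$ cannot both tend to $V_*$.

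For large $\xi$ the ending is $({\rm D}_1)$. To see this, fix $\sigma_1>\max(\sigma_0,0)$. On $[\sigma_0,\sigma_1]$ we have $V\ge V(\sigma_0)e^{\sigma_0-\sigma_1}$, and this bound is proportional to $\xi$. By (\ref{x}), $x'$ is then as large as we please in the range $\min(x(\sigma_0),2)\le x\le2$. So either $x$ diverges by $\sigma_1$, or $x(\sigma_1)\ge2$ and the solution lies in ${\cal D}$. We have proved:

\medskip
\noindent{\bf Theorem 3.} {\it Let $\lambda=1$, $0<c<1$, $\omega_0>-1/3$, $\xi>0$ and $0\le n<1$. Every expanding solution has exactly one of the endings (B), (T), (R), $({\rm D}_2)$, $({\rm D}_1)$. It ends in a Big Rip if and only if at some instant
\begin{equation}
\dot L<0\qquad\text{and}\qquad L<L_* ,\label{crit}
\end{equation}
and then (\ref{rip}) holds with $x_\infty=c$. For fixed data there are thresholds $0\le\xi_1\le\xi_2<\infty$ such that the ending is a Big Brake for $\xi<\xi_1$, a Big Rip for $\xi_1<\xi<\xi_2$, and $({\rm D}_1)$ for $\xi>\xi_2$.}
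\medskip

For constant viscosity $\zeta_0$ the critical radius is $L_*=(1-c^2)(1+\omega_0)/(k^2\zeta_0)$.

If the inviscid solution with the same data crosses the equator, then it enters ${\cal R}$, because $U'\le2CU$. Since ${\cal R}$ is open, $\xi_1=0<\xi_2$ for such data.

Viscous solutions running all the way from a Big Bang to a Big Rip exist for $|\omega_0|<1/3$. The point $(x,V,C)=(2/\nu,0,1)$ is an equilibrium with $U=U_0=4/\nu^2-c^2>0$. Its linearization is triangular, with eigenvalues $-\nu^2U_0/4$, $(1-n)(1+2/\nu)$ and $2$. By the unstable manifold theorem, the solutions leaving this point form locally a graph over $(V,C)$. The one with $V=0$ and $C<1$ enters ${\cal R}$ by Theorem 2, and hence so do its neighbours with $V>0$.

\bigskip
\noindent{\it Case 3. Fluid model with constant $\omega_0>-1/3$ and viscosity $\zeta=3\tau H$.}
\bigskip

Now $n=1$ and $V=b=9k^2\tau>0$ is constant. Equation (\ref{x}) becomes a single equation,
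\begin{equation}
2xx'=P(x,C)\equiv2C(x^2-c^2)-\nu x(x^2+\delta-C^2)+bx^3 .\label{P}
\end{equation}

\emph{The Big Bang.} As $\sigma\to-\infty$ we have $x^2-U\to c^2$. If $b\ge\nu$, then $U'\ge bx(x^2-U)\ge\kappa$ at early times, so $U$ cannot remain positive towards the past. A Big Bang solution therefore needs $b<\nu$. The same argument excludes Big Bang solutions for $n>1$, where $b$ is replaced by $bH^{n-1}\to\infty$.

Let $b<\nu$. The cubic
\[
P(x,1)=(x^2-c^2)(2-\nu x)+bx^3
\]
has a negative leading coefficient, is negative at $x=0$, and is positive at $x=c$. It thus has three simple roots, which we denote by
\begin{equation}
-x_\infty<0<x_1<c<x_0 .
\end{equation}
At early times a Big Bang solution has $x>x_2\equiv(x_1+c)/2$, because $U>0$. For small $\epsilon>0$ and $C$ close enough to $1$, we have $x'\ge\kappa$ on $[x_2,x_0-\epsilon]$ and $x'\le-\kappa x^2$ on $[x_0+\epsilon,\infty)$. Followed to the past, a solution in the first interval falls below $x_2$, and a solution in the second diverges at finite $\sigma$. Hence $x\to x_0$ at the Big Bang.

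Near $(x_0,1)$ we have $\partial_x(P/2x)\le-\kappa$. The difference of two such solutions would therefore grow without bound towards the past, so there is at most one. One exists, since the interval $[x_0-\epsilon,x_0+\epsilon]$ is forward invariant at early times, and we may take a convergent subsequence of the solutions with $x(-j)=x_0$, $j\to\infty$. The limit has $U\to x_0^2-c^2>0$. It determines $a$ up to a constant factor through $N'=x$. It is bounded for all $\sigma$, since $P<0$ for large $x$.

\emph{The equator.} Let $m$ be the positive root of $2(m^2-c^2)=\nu\delta m$, and define
\begin{equation}
m=\frac{\nu\delta+\sqrt{\nu^2\delta^2+16c^2}}{4},\qquad b_c=\nu\left(1-\frac1{m^2}\right),\qquad b_r=\delta(\nu+2).\label{thr}
\end{equation}
Substitution in (\ref{P}) shows that $g=x-mC$ satisfies
\begin{equation}
g'=\left[\frac{c^2}{mx}+C-\frac{\nu-b}{2}(x+mC)\right]g+\frac12m^2C^2(b-b_c),\label{g3}
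\end{equation}
and that $P(m,1)=m^3(b-b_c)$. Since $m>c$, the initial value $g(-\infty)=x_0-m$ has the sign of $b-b_c$. So does the source term in (\ref{g3}).

If $b=b_c$, uniqueness gives $x=mC$. This is the exact solution
\begin{equation}
a=a_0\sin^m\chi,\qquad \frac{k^2}{3}\rho a^2=\frac{m^2-c^2}{\sin^2\chi}+1-m^2 .\label{exact}
\end{equation}
If $b\ne b_c$, then $g$ keeps its sign. The bracket in (\ref{g3}) is bounded below, so $|g|'\ge-K|g|$, and $|g|\ge\kappa$ from any given instant up to the equator. For $b<b_c$ this gives $x\le mC-\kappa$, and the universe brakes. For $b>b_c$ it gives $x\ge mC+\kappa$, and the horizon crosses the equator.

\emph{The antipode.} After the crossing, $\sigma_+=\infty$ and $C\to-1$. Since $P(x,-1)=-P(-x,1)$, the only positive root of $P(x,-1)$ is $x_\infty$. The polynomial is positive on $[0,x_\infty)$ and negative beyond, so $x\to x_\infty$. As $P(1,-1)=b-b_r$, the sign of $x_\infty-1$ is that of $b-b_r$.

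For $b<b_r$ the ending is (R). For $b>b_r$ we have $\dot L\to x_\infty-1>0$, so that $t\to\infty$ and $Ht\to x_\infty/(x_\infty-1)>1$. For $b=b_r$ the root $x_\infty=1$ is simple and $C+1=O(e^{-2\sigma})$, so $x+C$ decays exponentially. Then $L$ and $H$ tend to positive constants, and $t\to\infty$. We have proved:

\medskip
\noindent{\bf Theorem 4.} {\it Let $\lambda=1$, $0<c<1$, $\omega_0>-1/3$ and $\zeta=3\tau H$ with $\tau>0$. A Big Bang solution exists if and only if $b=9k^2\tau<1+3\omega_0$, and it is unique up to a rescaling of $a$ and $t$. With the constants (\ref{thr}), it ends in a Big Rip if and only if
\begin{equation}
(1+3\omega_0)\left(1-\frac1{m^2}\right)<9k^2\tau<3(1-c^2)(1+\omega_0).\label{window}
\end{equation}
For $b<b_c$ it ends in a Big Brake. For $b=b_c$ it is the solution (\ref{exact}), with the ending (T). In the remaining case it expands forever, with acceleration at late times.}
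\medskip

Since $b<\nu$ here, Theorem 1 shows that the flat and open universes with the same parameters have no future singularity. The same holds in Case 2. The singularities found in both cases are therefore due to the curvature.

The window is nonempty for all $-1/3<\omega_0\le1$ and $0<c<1$. Indeed, $b_c<\nu$, and the identity $m^2-1=\delta(\nu m/2-1)$ gives, for $\nu\le4$,
\[
b_c=\nu\delta\left(\frac{\nu}{2m}-\frac1{m^2}\right)\le\frac{\nu^3\delta}{16}<b_r .
\]
Also $b_c>0$ exactly when $\omega_0>1/3$, in agreement with Theorem 2. For dust, the Big Bang solution ends in a Big Rip for $0<b<\min\{1,3(1-c^2)\}$. For a stiff fluid with $c^2=1/2$, it does so for $8\sqrt3-12<b<3$.

\section{Conclusion}

We have determined when spatial curvature gives rise to a Big Rip in the dissipative universe with a particle horizon cut-off. In the model of Ref.~\cite{bt}, with $\omega_0>-1$ and constant $\xi$, it does not. In the closed universe with the area radius as cut-off and $c<1$ it does, even for a fluid whose flat universe is regular forever. The necessary and sufficient conditions are (\ref{crit}) for constant and sublinear viscosity, and (\ref{window}) for Big Bang solutions with linear viscosity. For $n>1$ there is no Big Rip.

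These results are compatible with Refs.~\cite{parn,cls}. The term $\lambda/a^2$ is negligible at our Big Rip, as it is there. Curvature acts instead through the refocusing of the past light cone, as in Simpson's proposal \cite{simpson}.

Viscosity plays two opposite roles. It can carry the horizon across the equator and so avert the Big Brake. If it is strong enough, it also keeps the horizon from shrinking and so averts the Big Rip. In the models of Theorems 3 and 4, the ordinary turnaround of a closed universe survives at most on a threshold.

Our analysis concerns the expanding phase of a homogeneous universe, with a first-order viscous pressure and no energy exchange between the two components. We have not considered perturbations or a comparison with observations.

\end{document}
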